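\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{{\rm e}}
\renewcommand{\L}{\Lambda}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bM}{\boldsymbol M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\rc}{\varrho_{\rm c}}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Exact asymptotics for the spatial cycle HYL model]
{Exact asymptotics and phase coexistence in the spatial cycle Huang-Yang-Luttinger model}
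\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the partition function of the spatial cycle HYL model up to a factor $1+o(1)$, in every dimension, at every chemical potential including the transition points, and however slowly the cut-off diverges. This sharpens the large deviation theorem of Adams and Dickson. It also solves their concentration of measure problem at coexistence and gives the fluctuations in each phase.
\end{abstract}

\maketitle

\section{Introduction}

Huang, Yang and Luttinger \cite{HYL} modelled a hard-sphere repulsion between bosons by a mean field energy together with a negative counter term, which rewards putting many particles into one state. The pressure of their momentum-space model was found by large deviation methods in \cite{BLP,BDLP}. Adams and Dickson \cite{AD21} introduced a version for the cycles of the Feynman representation. If a box $\L\subset\R^d$ of volume $V$ carries $n_k$ cycles of length $k$, the energy is
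\begin{equation}\label{H}
-\mu N+\frac{a}{2V}N^2-\frac{b}{2V}\sum_{k\ge m}k^2n_k^2,\qquad N=\sum_{k\ge1}kn_k,
\end{equation}
where $a>b>0$, and the cut-off $m=m_\L$ satisfies $m\to\infty$ and $m/V\to\kappa\in[0,\infty]$. Their main result \cite[Theorem 2.2]{AD21} is a large deviation principle for the pair $\bM_\L$ of particle densities below and above the cut-off, with a variational formula for the pressure. It gives the partition function up to a factor $\e^{o(V)}$. At a first order transition the rate function has two zeroes, and this precision cannot tell how the probability is divided between them. That question and the description of the fluctuations are posed in \cite[Remark 2.9(b)]{AD21}.

In this paper we replace $\e^{o(V)}$ by $1+o(1)$ over the whole parameter range of \cite{AD21}, see Theorem~\ref{T-Z}. Theorem~\ref{T-LD} gives the matching local form of the large deviation principle. For a slowly growing cut-off the answer is not a power of $V$ times the exponential of the limiting pressure: the ideal gas pressure has to be corrected by a series over trees. Theorem~\ref{T-co} then answers the coexistence question. For $\kappa=0$ and $d\ge2$ the phase without condensate takes all the probability. For $\kappa=0$ and $d=1$ both phases keep positive probability precisely when the cut-off is above a threshold of order $\log V$. The fluctuations are in Theorem~\ref{T-fl}, and Theorem~\ref{T-win} covers chemical potentials that approach the critical value of the mean field gas at an arbitrary rate. The canonical ensemble is treated at the same time.

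The closest earlier work is that of Dickson and Vogel \cite{DV}. They prove the emergence of random interlacements in this model, and obtain order-one asymptotics of partition functions on the way. They assume $d\ge3$ and $\omega_V\ll m\ll V$, where $\omega_V=V^{2/3}$, $(V\log V)^{1/2}$, $V^{1/2}$ for $d=3$, $d=4$, $d\ge5$, and their main theorem excludes the transition density. We remove these restrictions for the partition function; we do not study the geometry of the cycles. The model without cut-off is analysed on the exponential scale in \cite{AD22}, where the Lambert function, which is equivalent to the tree function used below, describes the zeroes of the rate function.

Several ideas are taken from these papers. Bounding the counter term by the square of a sum is the method of \cite{BLP,AD21}, and combining one heavy-tailed cycle with a Laplace expansion is the method of \cite{DV}. Writing a partition function as a sum over phases is familiar from finite-size scaling theory \cite{BK}. The new ingredient is Lemma~\ref{L-prod}, which controls the counter term on all moderately occupied cycle lengths with a total error $o(1)$.

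The rest of this section defines the weights and the corrected pressure. Section~\ref{S-res} contains the results and Section~\ref{S-pf} the proofs. Classical facts are collected in the appendices.

\subsection{Probability weights}
We measure energy in units of $1/\beta$, that is, we write $\mu,a,b$ for $\beta\mu,\beta a,\beta b$. Put
\[
q_k=c\,k^{-1-d/2},\quad c=(4\pi\beta)^{-d/2},\qquad p(s)=\sum_{k\ge1}q_k\e^{sk}\quad(s\le0),\qquad \rc=p'(0).
\]
Then $\rc<\infty$ exactly when $d\ge3$, and $p''(0)<\infty$ exactly when $d\ge5$. A configuration is a finitely supported sequence $\bn=(n_k)_{k\ge1}$ in $\N_0$. Write
\[
S=\sum_{k<m}kn_k,\qquad R=\sum_{k\ge m}kn_k,\qquad \bM_\L=(S/V,R/V),
\]
\[
w_0(\bn)=\prod_{k\ge1}\frac{(Vq_k)^{n_k}}{n_k!},\qquad
w(\bn)=w_0(\bn)\exp\Big(\frac b{2V}\sum_{k\ge m}k^2n_k^2\Big).
\]
Let $K(u)=(2\pi\tau V)^{-1/2}\e^{-u^2/(2\tau V)}$ for $\tau>0$, and $K(u)=\one_{\{u=0\}}$ for $\tau=0$. Given $r_\L\in\R$, the weight of a set $E$ of configurations is
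\[
\cZ_\L(E)=\sum_{\bn\in E}w(\bn)K(N-r_\L V).
\]
The total weight is $\cZ_\L$, and $\sP_\L(E)=\cZ_\L(E)/\cZ_\L$.

For $\tau=1/a$ and $r_\L=\mu/a$, the measure $\sP_\L$ is the Gibbs distribution of \cite{AD21}, and their partition function is
\begin{equation}\label{Zgc}
Z_\L=\sum_{\bn}w(\bn)\,\e^{\mu N-aN^2/(2V)}=\sqrt{2\pi V/a}\;\e^{V\mu^2/(2a)}\,\cZ_\L .
\end{equation}
Their reference chemical potential $\alpha$ cancels. For $\tau=0$ we get the canonical ensemble with $r_\L V$ particles. Our \emph{standing assumptions} are
\[
d\ge1,\quad \beta,b>0,\quad 0\le\tau<1/b,\quad m\to\infty,\quad m/V\to\kappa\in[0,\infty],\quad r_\L\to r\in\R.
\]
For $\tau=0$ we also assume $r_\L V\in\N$, $r>0$ and $r\ne\kappa$.

\subsection{Effective pressure}
Let $D=\R$ if $\tau>0$ and $D=(0,\infty)$ if $\tau=0$. Define
\begin{equation}\label{phi}
\phi(x)=\inf_{s\le0}\Big\{p(s)+\frac\tau2s^2-sx\Big\},\qquad g(y)=\frac b2y^2+\phi(r-y).
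\end{equation}
For $x\in D$ the infimum is attained at a unique point $\sigma(x)$. It solves $p'(s)+\tau s=x$ if $x\le\rc$, it equals $0$ if $x\ge\rc$, and $\phi'=-\sigma$.

Let $U(z)=\sum_{n\ge1}n^{n-2}z^n/n!$ be the generating function of labelled trees. The \emph{effective pressure} is
\begin{equation}\label{pm}
p_m=\check p_m+\hat p_m,\qquad \check p_m(s)=\sum_{k<m}q_k\e^{sk},\qquad
\hat p_m(s)=\sum_{k\ge m}\frac{U(bk^2q_k\e^{sk})}{bk^2}.
\end{equation}
Call $x\in D$ \emph{regular} if $x<\rc$, or if $x=\rc$ and $d\ge5$. For regular $x$ and large $m$, let $\sigma_m(x)$ solve $p_m'(s)+\tau s=x$ (see Section~\ref{S-light}), and put
\[
\phi_m(x)=p_m(\sigma_m(x))+\frac\tau2\sigma_m(x)^2-x\sigma_m(x),\qquad
g_\L(y)=\frac b2y^2+\phi_m(r_\L-y).
\]

\subsection{Notations}
Limits are taken along a sequence of boxes with $V\to\infty$, and estimates are asserted for large $V$. We write $f\sim h$ if $f/h\to1$. The letter $C$ denotes constants that do not depend on $\L$, and $\Phi$ is the standard normal distribution function.

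\section{Results}\label{S-res}

Let $\bar g$ be the maximum of $g$ on $\{0\}\cup[\kappa,\infty)$; the word \emph{maximiser} refers to this problem. Put $x(y)=r-y-\tau\sigma(r-y)$. In the grand canonical case the pressure of \cite{AD21} is $\mu^2/(2a)+\bar g$, and the zeroes of their rate function are the points $(x(y),y)$ with $y$ a maximiser, see Section~\ref{S-var}. The next statement is essentially contained in \cite[Theorem 2.5]{AD21}.

\begin{prop}\label{P-var}
There is at most one positive maximiser $y_*$.
\begin{enumerate}[(a)]
\item If $y_*$ exists, then $r-y_*\in D$ and $r-y_*<\rc$. With $s_*=\sigma(r-y_*)$ and $v_*=\tau+p''(s_*)$,
\[
g'(y_*)=by_*+s_*\le0,\qquad \gamma:=-g''(y_*)=1/v_*-b>0 .
\]
Moreover $g'(y_*)=0$ if $y_*>\kappa$.
\item Let $0$ be a maximiser. If $r>\rc$, then $r-\rc<\kappa$. If $r=\rc$ and $\kappa=0$, then $d\ge5$, $g'\le0$, and there is no other maximiser.
\item If $0$ and $y_*$ are both maximisers and $g'(y_*)=0$, then $r<\rc$.
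\end{enumerate}
\end{prop}

Fix $\delta>0$, with $\delta<y_*/2$ if $y_*$ exists. The two \emph{phases} are the events
\[
\cA=\{|\bM_\L-(x(0),0)|<\delta\},\qquad \cB=\{|\bM_\L-(x(y_*),y_*)|<\delta\}.
\]
If $0$ is a maximiser, put $s_0=\sigma(r)$, $v_0=\tau+p''(s_0)$ and
\begin{equation}\label{A}
A_\L=\begin{cases}
(2\pi v_0V)^{-1/2}\,\e^{V\phi_m(r_\L)}&\text{for regular }r,\\[.5ex]
(\pi cV\log V)^{-1/2}\,\e^{Vp(0)}&\text{for }r=\rc,\ d=4,\\[.5ex]
\frac{\sqrt3\,\Gamma(5/3)}{2\pi}\big(\frac43\sqrt\pi\,cV\big)^{-2/3}\,\e^{Vp(0)}&\text{for }r=\rc,\ d=3,\\[.5ex]
c\,(r-\rc)^{-1-d/2}\,V^{-d/2}\,\e^{Vp(0)}&\text{for }r>\rc .
\end{cases}
\end{equation}
If $y_*$ exists, let $\cI=[y_*-\eps,y_*+\eps]$ with $\eps>0$ small. Let $y_\L$ be the point at which $g_\L$ is largest on $\cI\cap[m/V,\infty)$. Put
\begin{equation}\label{pi}
\pi_\L(\ell)=\exp\Big(g_\L'(y_\L)(\ell-Vy_\L)-\frac{\gamma}{2V}(\ell-Vy_\L)^2\Big),\qquad
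\Sigma_\L=\sum_{\ell\ge m}\pi_\L(\ell),
\end{equation}
\begin{equation}\label{B}
B_\L=\frac{c\,y_*^{-1-d/2}}{\sqrt{2\pi v_*}}\;V^{-(d+1)/2}\,\Sigma_\L\;\e^{Vg_\L(y_\L)} .
\end{equation}
We set $A_\L=0$ or $B_\L=0$ when the corresponding maximiser is absent.

\begin{theorem}[\textbf{Exact asymptotics of the partition function}]\label{T-Z}
Let the standing assumptions hold, with $\rc-1/V\le r_\L\le\rc$ in case $r=\rc$. Then
\[
\cZ_\L\sim A_\L+B_\L .
\]
Moreover $\cZ_\L(\cA)\sim A_\L$ if $0$ is a maximiser, and $\cZ_\L(\cB)\sim B_\L$ if $y_*$ exists.
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item A constant sequence $r_\L=\mu/a$ is always allowed. By \eqref{Zgc}, the theorem therefore gives $Z_\L$ up to $1+o(1)$ under exactly the hypotheses of \cite[Theorem 2.2]{AD21}. The condition on $r_\L$ is removed in Theorem~\ref{T-win}.
\item We have $\Sigma_\L\sim\sqrt{2\pi V/\gamma}$ if $y_*>\kappa$, and $\Sigma_\L\to(1-\e^{g'(\kappa)})^{-1}$ if $g'(y_*)<0$. In the remaining case \eqref{pi} describes the crossover.
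\item Since $U(z)=z+z^2/2+O(z^3)$, we have, locally uniformly in $s<0$,
\begin{equation}\label{Delta}
\Delta_m(s):=p_m(s)-p(s)\sim\frac{bc^2}{2(1-\e^{2s})}\,m^{-d}\e^{2sm}.
\end{equation}
So $V\Delta_m(s)$ tends to zero if $m\gg\log V$, and diverges if $m\ll\log V$.\hfill$\diamond$
\end{enumerate}
\end{remark}

We turn to atypical values of $\bM_\L$. Let $Z_m(n)$ be the coefficient of $z^n$ in $\exp(V\sum_{k<m}q_kz^k)$, which is an ideal gas quantity. Let $W(\ell)$ be the sum of $w(\bn)$ over configurations with $S=0$ and $R=\ell$. Thus $W(0)=1$, $W(\ell)=0$ for $0<\ell<m$, and
\begin{equation}\label{local}
\sP_\L\big(\bM_\L=(n/V,\ell/V)\big)=\cZ_\L^{-1}\,K(n+\ell-r_\L V)\,Z_m(n)\,W(\ell).
\end{equation}

\begin{theorem}[\textbf{Exact large deviations}]\label{T-LD}
If $\ell\ge m$ and $\ell/V\to y\in(0,\infty)$, then
\[
W(\ell)\sim c\,y^{-1-d/2}\,V^{-d/2}\exp\Big(V\hat p_m(t)-t\ell-\frac{Vt^2}{2b}\Big),
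\]
where $t$ is the unique solution of $\hat p_m'(t)-t/b=\ell/V$ in $[-2by,-by/2]$. If $n/V\to x\in(0,\rc)$, then
\[
Z_m(n)\sim(2\pi Vp''(s))^{-1/2}\,\e^{V\check p_m(s)-sn},\qquad\text{where }\check p_m'(s)=n/V .
\]
\end{theorem}

The first formula and Theorem~\ref{T-Z} evaluate the factors of \eqref{local} that involve the counter term, whatever the value of $n$. The second formula is the usual saddle point estimate. We do not evaluate the ideal gas factor $Z_m(n)$ for $x\notin(0,\rc)$.

At coexistence, Theorem~\ref{T-Z} gives $\sP_\L(\cA)+\sP_\L(\cB)\to1$, so the concentration of measure problem asks for the ratio of these probabilities.

\begin{theorem}[\textbf{Weights of the coexisting phases}]\label{T-co}
Let $0$ and $y_*$ both be maximisers, and write $r_\L=r+t_\L/V$.
\begin{enumerate}[(i)]
\item If $g'(y_*)=0$ and $t_\L=O(\log V)$, then
\[
\frac{\sP_\L(\cB)}{\sP_\L(\cA)}=V^{\frac{1-d}2}\,\e^{(s_0-s_*)t_\L}
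\Big(C_*\,\e^{-\Theta_\L}\,\Phi\big(\sqrt{\gamma/V}\,(y_*V-m)\big)+o(1)\Big),
\]
where
\[
C_*=c\,y_*^{-1-d/2}\sqrt{\frac{2\pi v_0}{1-bv_*}},\qquad
\Theta_\L=\frac{bc^2}{2(1-\e^{2s_0})}\,Vm^{-d}\e^{2s_0m}.
\]
\item If $g'(y_*)<0$, so that $y_*=\kappa$, and $-1\le t_\L\le0$, then
\[
\log\frac{\sP_\L(\cB)}{\sP_\L(\cA)}=\big(|g'(\kappa)|+o(1)\big)(\kappa V-m)-(\nu+o(1))\log V .
\]
Here $\nu=1/2$ if $r>\rc$, $\nu=4/3$ if $r=\rc$ and $d=3$, and $\nu=d/2$ otherwise.
\end{enumerate}
\end{theorem}

For the model of \cite{AD21} this has the following immediate consequences.

\begin{cor}[\textbf{Concentration of measure}]
Let $\mu$ be a chemical potential at which the rate function has two zeroes.
\begin{enumerate}[(i)]
\item If $\kappa=0$ and $d\ge2$, then $\sP_\L(\cA)\to1$ for every cut-off sequence.
\item If $\kappa=0$ and $d=1$, then
\[
\sP_\L(\cB)=\frac{C_*\e^{-\Theta_\L}}{1+C_*\e^{-\Theta_\L}}+o(1).
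\]
Limiting weights thus exist if and only if $\Theta_\L$ converges in $[0,\infty]$. The limit of $\sP_\L(\cB)$ is $C_*/(1+C_*)$ if $2|s_0|m-\log V+\log\log V\to+\infty$, and it is $0$ if this expression tends to $-\infty$.
\item If $g'(y_*)<0$, then in every dimension $\sP_\L(\cA)\to1$ when $m\ge\kappa V-O(1)$, and $\sP_\L(\cB)\to1$ when $\kappa V-m\gg\log V$.
\end{enumerate}
\end{cor}

For $\log V\ll m\ll V$, Theorem~\ref{T-co}(i) also locates the transition in finite volume. It is shifted to $r+\frac{(d-1)\log V}{2(s_0-s_*)V}$ and has a logistic profile of width $1/V$.

\begin{theorem}[\textbf{Fluctuations}]\label{T-fl}
Assume the hypotheses of Theorem~\ref{T-Z}.
\begin{enumerate}[(a)]
\item Let $0$ be a maximiser, and condition on $\cA$. If $r$ is regular and $s_\L=\sigma_m(r_\L)$, then
$\sqrt V\big(\bM_\L-(\check p_m'(s_\L),\hat p_m'(s_\L))\big)$
converges in law to $(\xi,0)$, where $\xi$ is centred normal with variance $\tau p''(s_0)/v_0$. Otherwise the same holds with centring $(r_\L,0)$ and variance $\tau$.
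\item Let $y_*$ exist, and condition on $\cB$. The law of the largest cycle length $\ell_{\max}$ is within total variation distance $o(1)$ of $(\pi_\L(\ell)/\Sigma_\L)_{\ell\ge m}$. With $s_\L=\sigma_m(r_\L-y_\L)$ and $\zeta_\L=(\ell_{\max}-Vy_\L)/\sqrt V$,
\[
\sqrt V\Big(\bM_\L-\big(\check p_m'(s_\L),\,y_\L+\hat p_m'(s_\L)\big)\Big)
-\Big(\xi_\L-\frac{p''(s_*)}{v_*}\zeta_\L,\ \zeta_\L\Big)\to0
\]
in probability. Here $\xi_\L$ is asymptotically independent of $\ell_{\max}$, and asymptotically centred normal with variance $\tau p''(s_*)/v_*$.
\end{enumerate}
\end{theorem}

In particular $\zeta_\L$ is asymptotically normal with variance $1/\gamma$ if $y_*>\kappa$, while $\ell_{\max}-m$ is asymptotically geometric if $g'(y_*)<0$.

It remains to let $r_\L\to\rc$ at an arbitrary rate. The condition on $r_\L$ in Theorem~\ref{T-Z} is used only to evaluate $\cZ_\L(\cA)$ when $0$ is a maximiser.

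\begin{theorem}[\textbf{The critical window}]\label{T-win}
Let $r=\rc$ and let $0$ be a maximiser. The conclusions of Theorem~\ref{T-Z} hold for every sequence $r_\L\to\rc$ if $A_\L$ is redefined as follows.
\begin{enumerate}[(a)]
\item For $\kappa>0$, $A_\L$ is the value $\cZ^0_\L$ of $\cZ_\L$ at $b=0$.
\item For $\kappa=0$, so that $d\ge5$, continue $p_m$ to $s>0$ by its second order Taylor polynomial at $0$. This defines $\sigma_m$ and $\phi_m$ on all of $D$. With $E_\ell=\exp(\one_{\{\ell\ge m\}}b\ell^2/(2V))$ and any fixed $\eps\in(0,\rc/4)$,
\begin{equation}\label{win}
A_\L=\frac1{\sqrt{2\pi v_0V}}\Big(\e^{V\phi_m(r_\L)}
+\sum_{\sqrt{V/b}<\ell\le\eps V}Vq_\ell\,E_\ell\,\e^{V\phi_m(r_\L-\ell/V)}\Big).
\end{equation}
\end{enumerate}
\end{theorem}

Formula \eqref{win} is an interacting version of the crossover between Gaussian and one-big-jump behaviour for independent sums, for which see \cite{BBY}.

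\section{Proofs}\label{S-pf}

Call a length $k$ \emph{overloaded} if $bk^2n_k>V$. Let $L$ be the largest mass $kn_k$ of an overloaded length $k\ge m$, with $L=0$ if there is none. We decompose according to $L$. Section~\ref{S-light} treats the gas that remains when this mass is removed, and Section~\ref{S-loc} shows that $L/V$ is close to a maximiser. The theorems follow in Sections~\ref{S-Z}--\ref{S-var}. We often use that $K\le1$ and that, for all $\tau\ge0$,
\begin{equation}\label{tilt}
K(u)=\e^{su+\tau Vs^2/2}\,K(u+\tau Vs).
\end{equation}

\subsection{The gas outside the condensate}\label{S-light}

\noindent\textbf{Step 1: One cycle length.}

\begin{lemma}\label{L-site}
If $\lambda,\theta>0$ and $z:=\lambda\theta\le1/(4\e)$, then
\[
\Big|\log\sum_{0\le j\le1/\theta}\frac{\lambda^j}{j!}\e^{\theta j^2/2}-\frac{U(z)}\theta\Big|\le2\e z .
\]
\end{lemma}

\begin{proof}
Let $u\in(0,1)$ solve $u=z\e^u$. Then $u\le\e z\le1/4$, and $U(z)=u-u^2/2$ by Appendix~\ref{App-B}. If $\theta>1$, the sum equals $1$ and $0\le U(z)/\theta\le \e z$.

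Let $\theta\le1$, put $x=u/\theta=\lambda\e^u$, and let $Y$ be Poisson with mean $x$. Completing the square shows that the sum equals $\e^{U(z)/\theta}G$, where
\[
G=\sE\big[\e^{\theta(Y-x)^2/2};\,Y\le1/\theta\big].
\]
Markov's inequality gives $G\ge1-u$, so $\log G\ge-2\e z$.

Let $\langle\cdot\rangle$ be the average over $0\le j\le1/\theta$ with weights proportional to $\lambda^j\e^{\theta j^2/2}/j!$, and put $\mathcal V=\langle(j-x)^2\rangle$. By Jensen's inequality,
$1/G\ge\langle\e^{-\theta(j-x)^2/2}\rangle\ge\e^{-\theta\mathcal V/2}$.
It therefore suffices to show $\mathcal V\le4\e\lambda$. Put $\rho(j)=\lambda\e^{\theta(j+1/2)}\one_{\{j+1\le1/\theta\}}\le\e\lambda$. As in the Chen--Stein identity, $\langle jf(j)\rangle=\langle\rho(j)f(j+1)\rangle$ for every $f$. The choice $f(j)=j-x$ gives
\[
\mathcal V=\big\langle(\rho(j)-x)(j-x)\big\rangle+\langle\rho(j)\rangle .
\]
If $j+1\le1/\theta$, then
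$|\rho(j)-x|=\lambda|\e^{\theta(j+1/2)}-\e^{\theta x}|\le\e z(|j-x|+\frac12)$. Since $z\le\lambda$,
\[
(\rho(j)-x)(j-x)\le\e z\big(2(j-x)^2+1\big)\le\tfrac12(j-x)^2+\e\lambda .
\]
For $j=\lfloor1/\theta\rfloor$ the left side is $x(x-j)\le x\le\e\lambda$. Hence $\mathcal V\le\mathcal V/2+2\e\lambda$.
\end{proof}

\noindent\textbf{Step 2: All lengths above the cut-off.}
Fix $\bar s\le0$, with $\bar s<0$ if $d\le4$. Then
\[
\delta_m:=b\sum_{k\ge m}k^2q_k\e^{\bar sk/4}\longrightarrow0 .
\]
For large $m$ the function $p_m$ is thus defined on $(-\infty,\bar s]$. It is a power series in $\e^s$ with nonnegative coefficients. Termwise differentiation gives, on this half-line,
\begin{equation}\label{der}
0\le p_m^{(i)}-p^{(i)}\le\hat p_m^{(i)}\le C\delta_m,\qquad i=0,1,2 .
\end{equation}
Consequently, on every compact interval of regular points, $\sigma_m$ is well defined and increasing, and
\begin{equation}\label{conv}
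0\le\sigma-\sigma_m\le C\delta_m,\qquad \phi_m'=-\sigma_m,\qquad \phi_m\to\phi\ \text{ in }C^2 .
\end{equation}

\begin{lemma}\label{L-prod}
Uniformly in $s\le\bar s$ and $0\le\ell\le3|s|V/(2b)$,
\[
\log\sum_{\bn:\,S=0,\ L\le\ell}w(\bn)\e^{sR}=V\hat p_m(s)+O(\delta_m).
\]
\end{lemma}

\begin{proof}
Put $\lambda_k=Vq_k\e^{sk}$, $\theta_k=bk^2/V$ and $z_k=\lambda_k\theta_k$. The sum is a product over $k\ge m$. The $k$-th factor is the sum of $\lambda_k^j\e^{\theta_kj^2/2}/j!$ over those $j$ for which $j\le1/\theta_k$ or $kj\le\ell$. The part with $j\le1/\theta_k$ is at least $1$, and is estimated in Lemma~\ref{L-site}. Every other admissible $j$ satisfies $j\ge1$, $\lambda_k/j\le z_k$ and $\theta_kj/2\le3|s|k/4$. Since $j!\ge(j/\e)^j$, its term is at most
\[
\big(\e z_k\e^{3|s|k/4}\big)^j\le\big(\e bk^2q_k\e^{\bar sk/4}\big)^j .
\]
So the logarithm of the $k$-th factor differs from $U(z_k)/\theta_k$ by at most $4\e bk^2q_k\e^{\bar sk/4}$. Sum over $k$.
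\end{proof}

\noindent\textbf{Step 3: The mean field term.}
For $s,\ell$ as in Lemma~\ref{L-prod}, let $\sP_{s,\ell}$ be the probability measure proportional to $w(\bn)\e^{sN}\one_{\{L\le\ell\}}$. Its normalising constant is $\e^{Vp_m(s)+o(1)}$. Under $\sP_{s,\ell}$ the variables
\[
\xi=\frac{S-V\check p_m'(s)}{\sqrt V},\qquad \chi=\frac{R-V\hat p_m'(s)}{\sqrt V}
\]
are independent. Whenever Lemma~\ref{L-prod} also applies at $s+h/\sqrt V$, Taylor's formula and \eqref{der} give
\begin{equation}\label{mgf}
\big|\log\sE_{s,\ell}[\e^{h\chi}]\big|\le C\delta_m(1+h^2).
\end{equation}
This includes all $h\le0$. Taking $h=-1,-2$ shows that $\sE_{s,\ell}[(\e^{-\chi}-1)^2]\to0$, so $\chi\to0$ in probability.

Suppose that $s\to s_\infty\in(-\infty,\bar s]$, and let $\varphi$ be the centred normal density with variance $p''(s_\infty)$. The characteristic function of $S$ is $\exp(V\sum_{k<m}q_k\e^{sk}(\e^{itk}-1))$, and its modulus is at most $\exp(-Vq_1\e^s(1-\cos t))$. Since $k^2q_k\e^{sk}$ has a summable majorant, the characteristic function of $\xi$ converges to that of $\varphi$. Fourier inversion and dominated convergence yield
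\begin{equation}\label{llt}
\sup_{n\in\mathbb Z}\Big|\sqrt V\,\sP_{s,\ell}(S=n)-\varphi\Big(\frac{n-V\check p_m'(s)}{\sqrt V}\Big)\Big|\to0 .
\end{equation}
Define
\[
\Xi_\ell(x)=\sum_{\bn:\,L\le\ell}w(\bn)K(N-xV),
\]
where $xV\in\N$ is understood if $\tau=0$.

\begin{prop}\label{P-gas}
Uniformly for $x$ in a compact interval of regular points and $0\le\ell\le3|\sigma_m(x)|V/(2b)$,
\[
\Xi_\ell(x)\sim\frac{\e^{V\phi_m(x)}}{\sqrt{2\pi V(\tau+p''(\sigma(x)))}} .
\]
Let $s=\sigma_m(x)\to s_\infty$. Under the normalised summands of $\Xi_\ell(x)$, we have $\chi\to0$ in probability, and $\xi$ is asymptotically centred normal with variance $\tau p''(s_\infty)/(\tau+p''(s_\infty))$.
\end{prop}

\begin{proof}
By compactness it is enough to consider sequences along which $s=\sigma_m(x)$ converges. As $x-\tau s=p_m'(s)$, \eqref{tilt} gives, for bounded continuous $F$,
\[
\sum_{\bn:\,L\le\ell}w(\bn)K(N-xV)F(\xi,\chi)
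=\e^{V\phi_m(x)+o(1)}\,\sE_{s,\ell}\big[K\big(\sqrt V(\xi+\chi)\big)F(\xi,\chi)\big].
\]
For $\tau>0$, weak convergence shows that $\sqrt V$ times the expectation tends to
$\int(2\pi\tau)^{-1/2}\e^{-u^2/(2\tau)}\varphi(u)F(u,0)\,{\rm d}u$.
For $\tau=0$, condition on $R$ and use \eqref{llt} to get the limit $\varphi(0)F(0,0)$. Both assertions follow.
\end{proof}

\subsection{Localisation of the condensate}\label{S-loc}

Call a set of configurations \emph{negligible} if its weight is at most $\e^{V(\bar g-\eta)}$ for some $\eta>0$.

\begin{lemma}\label{L-loc}
Let $\eps>0$. Outside a negligible set, there is a maximiser $y$ with $|\bM_\L-(x(y),y)|\le\eps$ and $|L/V-y|\le\eps$.
\end{lemma}

\begin{proof}
Use \eqref{tilt} with $s\le0$, and the bound $\sum_{k\ge m}k^2n_k^2\le R^2$. The sum of $w_0\e^{sS}$ over the lengths $k<m$ is at most $\e^{Vp(s)}$. The sum of $w_0$ over the lengths $k\ge m$ is $\exp(V\sum_{k\ge m}q_k)=\e^{o(V)}$. Optimising over $s$ gives, uniformly in $y=\ell/V$,
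\begin{equation}\label{apriori}
\cZ_\L(R=\ell)\le\exp\Big(V\Big[\frac b2y^2+\phi(r_\L-y)+o(1)\Big]\Big).
\end{equation}
The function $\phi$ is upper semicontinuous. The bracket is at most $C-y$: indeed $\phi\le p(0)$, we have $\phi(x)\le p(0)-x^2/(2\tau)$ for $x<0$ (read as $-\infty$ if $\tau=0$), and $b\tau<1$. Since $R\in\{0\}\cup[m,\infty)$, it follows that $R/V$ lies in any given neighbourhood of the maximisers, outside a negligible set.

For $\tau=0$ this also localises $S$. For $\tau>0$, take $s=\sigma(r_\L-y)$ and keep the last factor of \eqref{tilt}. It equals $K(S-V(r_\L-y-\tau s))$, which is exponentially small unless $S/V$ is close to $x(y)$.

Finally, imposing $\sum_{k\ge m}k^2n_k^2\le R^2-\eps'V^2$ improves \eqref{apriori} by the factor $\e^{-b\eps'V/2}$. So this event is negligible for every $\eps'>0$. Outside it, $\max_{k\ge m}kn_k\ge R-\eps'V^2/R$ if $R>0$. If $R/V$ is close to $y_*$ and $\eps'$ is small, the length carrying this maximum is overloaded because $m\to\infty$, and $L/V$ is close to $y_*$. If $R/V$ is close to $0$, use $L\le R$.
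\end{proof}

The next lemma says that an overloaded mass is almost always a single cycle.

\begin{lemma}\label{L-one}
Let $m'\to\infty$ and $\eps>0$. Then
\[
\sum_{\substack{j\ge2,\ k\ge m'\\ jk=\ell,\ bk^2j>V}}\frac{(Vq_k)^j}{j!}=o(Vq_\ell)
\]
uniformly in $\ell\ge\eps V$. If $d\ge3$, this holds uniformly in all $\ell\ge1$.
\end{lemma}

\begin{proof}
Put $t=\e Vq_k/j$. Since $q_k=j^{1+d/2}q_\ell$, the summand is at most $t^j=\e Vq_\ell\,j^{d/2}t^{j-1}$. We have both $t=\e c(V/\ell)k^{-d/2}$ and $t\le\e bck^{1-d/2}$. So $t\to0$ uniformly in either case.
\end{proof}

\subsection{Proof of Theorems~\ref{T-Z} and \ref{T-fl}}\label{S-Z}

Fix a small $\eps>0$. By Lemma~\ref{L-loc}, the phases that are present agree, up to negligible sets, with $\{L\le\eps V\}$ and $\{L/V\in\cI\}$, and the complement of their union is negligible. When nonzero, $A_\L$ and $B_\L$ are both $\e^{V(\bar g+o(1))}$. So it suffices to analyse these two events.

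\medskip
\noindent\textbf{Step 1: Phase $\cA$ for $r<\rc$.}
Take $\eps\le|s_0|/b$. Then $\cZ_\L(L\le\eps V)=\Xi_{\eps V}(r_\L)$, and Proposition~\ref{P-gas} gives both the asymptotics and the fluctuations.

\medskip
\noindent\textbf{Step 2: Phase $\cA$ for $r=\rc$ and $d\ge5$.}
Proposition~\ref{P-gas} gives $\cZ_\L(L=0)=\Xi_0(r_\L)\sim A_\L$, with the stated fluctuations. It remains to show that $\cZ_\L(0<L\le\eps V)=o(A_\L)$. For $\kappa>0$ this event is empty if $\eps<\kappa$.

Let $\kappa=0$. By \eqref{conv}, $r_\L\le r$ and Proposition~\ref{P-var}(b),
\[
\sigma_m(r_\L-y)\le\sigma(r-y)\le-by\qquad\text{for }0\le y\le\eps .
\]
Hence $g_\L'\le0$ on $[0,\eps]$, and Proposition~\ref{P-gas} applies to $\Xi_\ell(r_\L-\ell/V)$ for all $\ell\le\eps V$. Therefore
\[
\e^{b\ell^2/(2V)}\,\Xi_\ell(r_\L-\ell/V)\le CV^{-1/2}\e^{Vg_\L(\ell/V)}\le CV^{-1/2}\e^{Vg_\L(0)}\le CA_\L .
\]
Removing an overloaded length of largest mass gives, for every $\ell>0$ and all parameters,
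\begin{equation}\label{remove}
\cZ_\L(L=\ell)\le\sum_{\substack{k\ge m,\ jk=\ell\\ bk^2j>V}}\frac{(Vq_k)^j}{j!}\;\e^{b\ell^2/(2V)}\,\Xi_\ell(r_\L-\ell/V).
\end{equation}
In this sum $(Vq_k)^j/j!\le(\e bk^2q_k)^j$. Thus
\[
\cZ_\L(0<L\le\eps V)\le CA_\L\sum_{k\ge m}k^2q_k=o(A_\L).
\]

\medskip
\noindent\textbf{Step 3: Phase $\cA$ for non-regular $r$.}
Here $d\ge3$, and $0\le r-\rc<\kappa$ by Proposition~\ref{P-var}(b). For $\eps<\kappa$ we have $\{L\le\eps V\}=\{R=0\}$, and the counter term vanishes on this event. Let $\sQ$ be the law under which the $n_k$ are independent Poisson variables with means $Vq_k$. Then
\[
\cZ_\L(R=0)=\e^{Vp(0)}\sum_nK(n-r_\L V)\,\sQ(N=n,\,R=0).
\]
The weights $K(n-r_\L V)$ have total mass $1+o(1)$, and under them $(n-r_\L V)/\sqrt V$ is asymptotically normal with variance $\tau$. Their mass on $|n-r_\L V|>V^{2/3}$ is smaller than any power of $V$. Lemma~\ref{L-ideal} now gives \eqref{A} and the fluctuations.

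\medskip
\noindent\textbf{Step 4: Phase $\cB$.}
By Proposition~\ref{P-var}(a) and \eqref{conv}, we can choose $\eps$ such that $g_\L\to g$ in $C^2(\cI)$ and
\[
g_\L''(y)\le-\gamma/2,\qquad by\le\tfrac32|\sigma_m(r_\L-y)|\qquad\text{for }y\in\cI .
\]
It follows that $y_\L\to y_*$. With $h_\L=g_\L'(y_\L)$, either $h_\L=0$, or $h_\L<0$ and $Vy_\L=m$.

Let $\ell\ge m$ and $\ell/V\in\cI$. A configuration with $L\le\ell-1$ has no cycle of length $\ell$ or more. Adding one cycle of length $\ell$ to it gives
\begin{equation}\label{add}
\cZ_\L(L=\ell)\ge Vq_\ell\,\e^{b\ell^2/(2V)}\,\Xi_{\ell-1}(r_\L-\ell/V).
\end{equation}
By Lemma~\ref{L-one} and Proposition~\ref{P-gas}, the bounds \eqref{remove} and \eqref{add} are asymptotically equal. So, uniformly in these $\ell$,
\begin{equation}\label{Lell}
\cZ_\L(L=\ell)\sim\frac{Vq_\ell\;\e^{Vg_\L(\ell/V)}}{\sqrt{2\pi V(\tau+p''(\sigma(r-\ell/V)))}} .
\end{equation}

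Put $u=\ell-Vy_\L$ and fix $J>1$. By Taylor's formula, $\cZ_\L(L=\ell)\Sigma_\L/B_\L\sim\pi_\L(\ell)$ uniformly for $|u|\le J\sqrt V$, and both sides are at most $C\e^{h_\L u-\gamma u^2/(4V)}$ throughout. If $h_\L\ne0$, then $u\ge0$. So in all cases the values of $\e^{h_\L u}$ for $|u|>J\sqrt V$ are at most its values for $0\le u\le\sqrt V$. The terms with $|u|>J\sqrt V$ therefore sum to at most $C\Sigma_\L\int_{J-1}^\infty\e^{-\gamma t^2/4}\,{\rm d}t$. Letting $J\to\infty$ proves that $\cZ_\L(\cB)\sim B_\L$, and that the conditional law of $L$ is close to $\pi_\L/\Sigma_\L$ in total variation.

Since \eqref{add} is asymptotically an equality, the configurations counted there have conditional probability $1-o(1)$. For them $\ell_{\max}=L$. Given $L=\ell$, the other cycles are distributed according to the normalised summands of $\Xi_{\ell-1}(r_\L-\ell/V)$. Apply Proposition~\ref{P-gas} to these cycles, and let $\xi_\L$ be their variable $\xi$. As $\zeta_\L$ is tight, the relevant value of $s$ satisfies
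\[
\sqrt V\big(\sigma_m(r_\L-L/V)-s_\L\big)+\zeta_\L/v_*\to0
\]
in probability. Near $s_*$ we have $\check p_m''\to p''$ and $\hat p_m''\to0$ uniformly. Linearising the centrings of $\xi$ and $\chi$ at $s_\L$ gives Theorem~\ref{T-fl}(b).\qed

\subsection{Proof of Theorem~\ref{T-LD}}

We have $Z_m(n)=\e^{V\check p_m(s)-sn}\,\sP_{s,0}(S=n)$, and $s$ converges to a negative limit. So the second formula follows from \eqref{llt}.

For the first formula, \eqref{der} shows that $t$ exists, is unique, and tends to $-by$. Put $\eps=y/5$. A single cycle gives $W(\ell)\ge Vq_\ell\e^{b\ell^2/(2V)}$. If all masses $kn_k$ are less than $\ell-\eps V$, then $\sum k^2n_k^2\le\ell(\ell-\eps V)$. These configurations contribute at most $\e^{b\ell^2/(2V)-b\eps\ell/2+o(V)}=o(W(\ell))$.

Every other configuration consists of a remainder of mass $R\le\eps V$ and one overloaded length of mass $\ell-R>\eps V$. The requirement $\ell-R\ge m$ holds for every such remainder, since $R>0$ implies $m\le R\le\eps V$. By Lemma~\ref{L-one},
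\[
W(\ell)\sim\sum_{\bn:\,S=0,\ R\le\eps V}w(\bn)\,Vq_{\ell-R}\,\e^{b(\ell-R)^2/(2V)} .
\]
Define $\chi$ with $s=t$. Then $\ell-R=-Vt/b-\sqrt V\chi$, and hence
\[
\frac{b(\ell-R)^2}{2V}=tR-t\ell-\frac{Vt^2}{2b}+\frac b2\chi^2 .
\]
Lemma~\ref{L-prod} turns the sum into
\[
\e^{V\hat p_m(t)-t\ell-Vt^2/(2b)+o(1)}\;\sE_{t,\eps V}\big[Vq_{\ell-R}\,\e^{b\chi^2/2};\,R\le\eps V\big].
\]
Under $\sP_{t,\eps V}$ both $\chi$ and $R/V$ tend to zero in probability. On $\{R\le\eps V\}$ the ratio $q_{\ell-R}/q_\ell$ is bounded and $|\chi|\le\eps\sqrt V$. For $0\le u\le\eps\sqrt V$ we may use \eqref{mgf} with $h=\pm2bu$, because $t+2b\eps\le-2b\eps$. This gives $\sP_{t,\eps V}(|\chi|\ge u)\le4\e^{-bu^2}$. So $\e^{b\chi^2/2}\one_{\{R\le\eps V\}}$ is uniformly integrable, and the expectation is asymptotic to $Vq_\ell$.\qed

\subsection{Proof of Theorem~\ref{T-win}}

Lemma~\ref{L-loc} and Step 4 of Section~\ref{S-Z} hold for arbitrary $r_\L\to r$. Here $\bar g=p(0)$.

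For (a), under $\sQ$ we have $(N-n_1)/V\to\rc-q_1$ in probability, and $\sQ(n_1=j)=\e^{-o(V)}$ if $j/V\to q_1$. Hence $\sQ(N=\lfloor r_\L V\rfloor)=\e^{-o(V)}$ and $\cZ^0_\L=\e^{V(p(0)+o(1))}$. By \eqref{apriori} with $b=0$, the event $\{R\ge m\}$ contributes an exponentially small fraction of $\cZ_\L^0$. Thus $\cZ_\L(R=0)\sim\cZ_\L^0$, which proves (a).

For (b), put $k_0=\lfloor\sqrt{V/b}\rfloor$ and $m'=\min\{m,k_0+1\}$. Let $L^+$ be the \emph{total} mass of the overloaded lengths $k\ge m'$. Each such length has mass greater than $k_0$. Put
\[
\widetilde\Xi(x)=\sum_{\bn:\,L^+=0}w(\bn)K(N-xV).
\]

\noindent\textbf{Step 1: Reduction to one cycle.}
Since $d\ge5$, we have $\eta_V:=\sum_{k>k_0}Vq_k\to0$. If $i$ masses add up to $\ell$, one of them is at least $\ell/i$. By Lemma~\ref{L-one}, the overloaded parts of total mass $\ell$ therefore have total $w_0$-weight at most
\[
(1+o(1))\,Vq_\ell\sum_{i\ge1}\frac{i^{2+d/2}}{i!}(2\eta_V)^{i-1}\sim Vq_\ell .
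\]
Their counter term contributes a factor at most $E_\ell$, with equality for a single cycle. So, uniformly in $\ell>k_0$,
\begin{equation}\label{Lplus}
\cZ_\L(L^+=\ell)=(1+o(1))\,Vq_\ell\,E_\ell\,\widetilde\Xi(r_\L-\ell/V),
\end{equation}
while $\cZ_\L(L^+=0)=\widetilde\Xi(r_\L)$.

\medskip
\noindent\textbf{Step 2: Small positive tilts.}
On $\{L^+=0\}$ the only constraints are $n_k=0$ for $k>k_0$ and $bk^2n_k\le V$ for $m\le k\le k_0$. Let $\tilde p$ be the sum of the terms with $k\le k_0$ in \eqref{pm}. Fix $J$ with $v_0J^2>9(d+1)$, and put $s_V=J\sqrt{(\log V)/V}$.

Treating $k\le V^{1/4}$ and $k>V^{1/4}$ separately, we see that $\e^{s_Vk}\le\e k^{1/8}$ for all $k\le k_0$. So $k^2q_k\e^{sk}$ has the summable majorant $Ck^{-11/8}$ for $s\le s_V$ and $k\le k_0$. Lemma~\ref{L-site} then gives
\begin{equation}\label{tildep}
\log\sum_{\bn:\,L^+=0}w(\bn)\e^{sN}=V\tilde p(s)+o(1)\qquad\text{uniformly in }s\le s_V .
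\end{equation}
With this majorant, the proofs of \eqref{mgf}, \eqref{llt} and Proposition~\ref{P-gas} apply unchanged to $\tilde p$ and $\widetilde\Xi$ for $s\le s_V$. Moreover, uniformly in $s\le s_V$,
\[
|\tilde p(s)-p_m(s)|\le C\sum_{k>k_0}q_k(1+s_Vk)^2+Cs_V^3\sum_{k\le k_0}k^{-3/8}=o(1/V).
\]
The first sum accounts for the omitted lengths, and the second for the Taylor remainder when $s>0$.

Put $x_1=p_m'(0)+v_0s_V/2$. As $p_m'(0)-\tilde p'(0)=O(k_0^{-3/2})=o(s_V)$, both $\tilde p'(s_V)+\tau s_V$ and $p_m'(s_V)+\tau s_V$ exceed $x_1$. For $x\le x_1$ both saddle points thus lie below $s_V$, and we obtain
\begin{equation}\label{Xitilde}
\widetilde\Xi(x)\sim\frac{\e^{V\phi_m(x)}}{\sqrt{2\pi V(\tau+p''(\sigma(x)))}}\qquad\text{uniformly for }\rc/2\le x\le x_1 .
\end{equation}
For $x>x_1$, use \eqref{tilt} and \eqref{tildep} with $s=\sigma_m(x_1)\in(0,s_V)$. This gives
\begin{equation}\label{beyond}
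\max\big\{\widetilde\Xi(x),\e^{V\phi_m(x)}\big\}\le2\e^{V\phi_m(x_1)}\le V^{-d-1}\e^{Vp_m(0)} .
\end{equation}

\medskip
\noindent\textbf{Step 3: Summation.}
We compare $\cZ_\L=\sum_\ell\cZ_\L(L^+=\ell)$ with \eqref{win}, whose first term corresponds to $\ell=0$.

Suppose that $r_\L>x_1$, and put $\ell_1=\lceil V(r_\L-p_m'(0))\rceil$. Then $k_0<\ell_1=o(V)$. In both sums the term $\ell_1$ is at least $C^{-1}V^{-(d+1)/2}E_{\ell_1}\e^{Vp_m(0)}$. The terms with $r_\L-\ell/V>x_1$ have $\ell<\ell_1$, and hence $E_\ell\le E_{\ell_1}$. By \eqref{beyond} and $\eta_V\to0$, they form a fraction $o(1)$ of either sum. If $r_\L\le x_1$, there are no such terms, and the term $\ell=0$ is $\e^{V(p(0)+o(1))}$. In either case both sums are at least $\e^{V(p(0)-o(1))}$.

By \eqref{tilt}, \eqref{der} and \eqref{tildep} with $s\le0$, both $\widetilde\Xi(x)$ and $\e^{V\phi_m(x)}$ are at most $\e^{V(\phi(x)+o(1))}$, uniformly in $x$. Since $0$ is the only maximiser, the argument following \eqref{apriori} shows that the terms with $\ell\ge\eps'V$ form an exponentially small fraction of either sum, for every $\eps'>0$. To the other terms we apply \eqref{Lplus} and \eqref{Xitilde}. Letting $\eps'\downarrow0$ replaces $\tau+p''(\sigma(x))$ by $v_0$. Hence $\cZ_\L\sim A_\L$, and $\cZ_\L(\cA)\sim A_\L$ by Lemma~\ref{L-loc}.\qed

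\subsection{Variational analysis}\label{S-var}

We first match our notation with \cite{AD21}. There the function to be maximised is $\mu^2/(2a)+F(x,y)$, where
\[
F(x,y)=\frac b2y^2-\frac{(x+y-r)^2}{2\tau}-\sup_{s\le0}\{sx-p(s)\}.
\]
Taking $s=\sigma(r-y)$ gives $F(x,y)\le g(y)-(x-x(y))^2/(2\tau)$, with equality at $x=x(y)$. This proves the claims made at the start of Section~\ref{S-res}.

\begin{proof}[Proof of Proposition~\ref{P-var}]
For $r-y\in D$ we have $g'(y)=by+\sigma(r-y)$. Below $\rc$ the function $\sigma$ is the inverse of a strictly convex increasing function, and above $\rc$ it vanishes. So $g'$ is concave and does not vanish identically on any interval. Also $g'(0)\le0$. If $\tau>0$, then $g'(y)\to-\infty$ as $y\to\infty$, since $\sigma(x)\le x/\tau$. If $\tau=0$, the same happens as $y\uparrow r$.

Thus $\{g'>0\}$ is a possibly empty bounded interval $(y_-,y_+)$, and $g$ decreases strictly on either side of it. A positive maximiser can exist only if this interval is nonempty, and it then equals $\max\{\kappa,y_+\}$. For $\tau=0$ it is smaller than $r$, because $g=-\infty$ on $(r,\infty)$ and $\kappa\ne r$.

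We have $g'(y_*)\le0$, with equality if $y_*>\kappa$. In particular $s_*<0$ and $r-y_*<\rc$. As the concave function $g'$ is positive somewhere to the left of $y_*$, we get $g''(y_*)<0$. This proves (a).

If $r>\rc$, then $g(r-\rc)>g(0)$, which gives the first claim in (b). Let $r=\rc$ and $\kappa=0$. Then $g'(0)=0$, so by concavity $g'(y)>0$ would imply $g(y)>g(0)$. Hence $g'\le0$ and $g$ decreases strictly. The inequality $\sigma(\rc-y)\le-by$ reads $p'(0)-p'(-by)\le(1-\tau b)y$. It forces $p''(0)<\infty$, that is, $d\ge5$.

In (c), $r\ge\rc$ would give $g'(0)=g'(y_*)=0$, and concavity would then give $g(y_*)>g(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-co}]
By Theorem~\ref{T-Z} the ratio is asymptotic to $B_\L/A_\L$. Inserting each of $\sigma(x)$ and $\sigma_m(x)$ into the minimisation problem of the other gives, for regular $x$,
\begin{equation}\label{sandwich}
\Delta_m(\sigma_m(x))\le\phi_m(x)-\phi(x)\le\Delta_m(\sigma(x)).
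\end{equation}

(i) By Proposition~\ref{P-var}(c), $s_*<s_0<0$. We may take $\bar s<0$ in \eqref{conv}, so $\sigma-\sigma_m$ is exponentially small in $m$. From \eqref{Delta} and \eqref{sandwich} we obtain
\[
V\big(\phi_m(r_\L)-\phi(r_\L)\big)=(1+o(1))\Theta_\L+o(1).
\]
Indeed, if $m\le\log^2V$ then $m(\sigma(r_\L)-s_0)\to0$, and otherwise both sides are $o(1)$. Since $V\phi(r_\L)=V\bar g-s_0t_\L+o(1)$,
\[
A_\L\sim(2\pi v_0V)^{-1/2}\exp\big(V\bar g-s_0t_\L+(1+o(1))\Theta_\L\big).
\]
For $y\in\cI$ the value $\sigma(r_\L-y)$ stays below a constant smaller than $s_0$. So, uniformly on $\cI$,
\[
Vg_\L(y)=Vg(y)-t_\L\sigma(r-y)+o(\Theta_\L)+o(1).
\]
Insert this into \eqref{Lell} and sum over $\ell\ge m$. Laplace's method at $y_*$ gives
\[
B_\L=\frac{c\,y_*^{-1-d/2}}{\sqrt{\gamma v_*}}\,V^{-d/2}\,\e^{V\bar g-s_*t_\L+o(\Theta_\L)}
\Big(\Phi\big(\sqrt{\gamma/V}\,(y_*V-m)\big)+o(1)\Big).
\]
Now use $\gamma v_*=1-bv_*$ and $\e^{-(1+o(1))\Theta_\L}=\e^{-\Theta_\L}+o(1)$.

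(ii) Here $y_\L=m/V$, and $\Sigma_\L$ has a finite positive limit. As $m$ is of order $V$, we have $V\Delta_m\to0$ at all the relevant points; at $s=0$ with $d\ge5$, use $\Delta_m(0)=O(m^{1-d})$. By \eqref{sandwich},
\[
\log B_\L=V\bar g+(g'(\kappa)+o(1))(m-\kappa V)-\tfrac{d+1}2\log V+O(1).
\]
By \eqref{A}, $\log A_\L=V\bar g-(\frac{d+1}2-\nu+o(1))\log V$. The claim follows.
\end{proof}

\appendix

\section{The ideal gas at and above the critical density}

The following estimates are of classical type, namely a local limit theorem and the one-big-jump principle, see \cite{BBY,DDS}. For related results on Bose cycle counts see \cite{BCMP,BZ}. We include proofs of the forms we need.

\begin{lemma}\label{L-ideal}
Put $f_V=A_\L\e^{-Vp(0)}$, with $A_\L$ as in \eqref{A}.
\begin{enumerate}[(a)]
\item Let $d\in\{3,4\}$, $r=\rc$ and $\kappa>0$. Then $\sQ(N=n,R=0)\le Cf_V$ for all $n$, and $\sQ(N=n,R=0)\sim f_V$ if $n-\rc V=O(\sqrt V)$.
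\item Let $d\ge3$ and $0<r-\rc<\kappa$. Then $\sQ(N=n,R=0)\sim f_V$ if $n/V\to r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may drop the condition $R=0$, since
\[
\sQ(N=n,R>0)\le\sum_{k\ge m}Vq_k\,\sQ(N=n-k)\le Vq_m=o(f_V).
\]
With $\psi(t)=\sum_kq_k(\e^{itk}-1-itk)$,
\[
\sQ(N=n)=\frac1{2\pi}\int_{-\pi}^\pi\e^{V\psi(t)-it(n-\rc V)}\,{\rm d}t .
\]
Because $\operatorname{Re}\psi(t)\le-q_1(1-\cos t)$, the range $|t|\ge V^{-1/4}$ contributes at most $\e^{-\sqrt V/C}$. By Appendix~\ref{App-B}, as $t\to0$,
\[
\psi(t)\sim\tfrac43\sqrt\pi\,c\,(-it)^{3/2}\quad(d=3),\qquad
\psi(t)\sim-\tfrac c2\,t^2\log(1/|t|)\quad(d=4).
\]
On the remaining range, rescale $t$ by $V^{2/3}$ or by $\sqrt{V\log V}$, respectively. The modulus of the integrand is then at most $\e^{-|t|^{3/2}/C}$ or $\e^{-t^2/C}$, which gives the upper bound. The asymptotics follow by dominated convergence from
\[
\int_\R\e^{(-it)^{3/2}}{\rm d}t=\sqrt3\,\Gamma(5/3),\qquad \int_\R\e^{-ct^2/4}\,{\rm d}t=2\sqrt{\pi/c}.
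\]

(b) Put $u=r-\rc$ and $\eps=u/(8d)$. Call a cycle large if its length exceeds $\eps V$, and let $N'$ be the mass of the other cycles. The expected number of large cycles is $O(V^{1-d/2})=o(1)$, and $N'/V\to\rc$ in probability.

Take $t=(\log V)/(4\eps V)$. For $k\le\eps V$ we have $\e^{tk}-1\le tk+t^2k^2V^{1/4}$, and $\sum_{k\le\eps V}k^2q_k=O(\sqrt V)$. Hence
\[
\sQ(N'\ge n)\le\e^{-t(n-\rc V)+o(1)}\le2V^{-d}.
\]
The probability that $N=n$ with at least two large cycles is at most
\[
\sum_{k,k'>\eps V}Vq_k\,Vq_{k'}\,\sQ(N=n-k-k')\le CV^{-d/2}\sum_{k>\eps V}Vq_k=o(f_V).
\]
The probability that $N=n$ and $R=0$ with exactly one large cycle is
\[
(1+o(1))\,\sE_{\sQ}\big[Vq_{n-N'};\ \eps V<n-N'<m\big].
\]
This is asymptotic to $f_V$ by bounded convergence, since $\eps<u<\kappa$.
\end{proof}

\section{Bose and tree functions}\label{App-B}

As $h\to0$ with $\operatorname{Re}h\le0$, the Bose functions satisfy \cite[Section VI.8]{FS}
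\begin{align*}
\sum_{k\ge1}k^{-5/2}\e^{hk}&=\zeta(\tfrac52)+\zeta(\tfrac32)h+\tfrac43\sqrt\pi\,(-h)^{3/2}+O(|h|^2),\\
\sum_{k\ge1}k^{-3}\e^{hk}&=\zeta(3)+\zeta(2)h-\tfrac12h^2\log(-h)+O(|h|^2).
\end{align*}
For $0\le z<1/\e$, the tree function $T(z)=\sum_{n\ge1}n^{n-1}z^n/n!$ is the solution of $T=z\e^T$ in $[0,1)$, and $U=T-T^2/2$, see \cite[Section II.5]{FS}.

\end{document}
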